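\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Claim}[Thm]{Claim}
\newtheorem{Fact}[Thm]{Fact}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\ord}{\mathop{\mathrm{ord}}\nolimits}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}\nolimits}
\newcommand{\ini}{\mathop{\mathrm{in}}\nolimits}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Stability thresholds of intersections of quadrics]
{Computing stability thresholds of intersections of quadrics by Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We prove that every smooth intersection of two quadrics of dimension $n\geq 2$
has stability threshold $n^2/(n^2-1)$.
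We also compute all of its finite level thresholds, and deduce that it carries
anticanonically balanced metrics at every level.
\end{abstract}
\tableofcontents

\section{Introduction}

The stability threshold $\delta(X)$ of a Fano manifold, introduced in \cite{FO18}
and developed in \cite{BJ20}, turns the existence problem of K\"ahler-Einstein metrics
into the estimate of a single number: $X$ is K-stable exactly when $\delta(X)>1$ \cite{LXZ22}.
The number itself is the optimal exponent in a Moser-Trudinger inequality \cite{Zha24}.
It is the limit of finite level thresholds $\delta_k(X)$, which govern
Donaldson's anticanonically balanced metrics \cite{Don09}, \cite{RTZ21}.

Much effort has gone into proving $\delta(X)>1$ for complete intersections;
see \cite{AZ22}, \cite{AZ23}, the recent \cite{CDG26}, \cite{LX26},
and the problem list \cite{XZ26}.
Finding the \textit{value} of $\delta(X)$ for a K-stable $X$ is a different problem,
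because divisors invariant under a symmetry group no longer suffice and
every divisor over $X$ has to be estimated sharply.
Smooth intersections of two quadrics are the first case to consider.
They are K\"ahler-Einstein by \cite{AGP06}, and their K-moduli space is described in \cite{SS17}.
In dimension two their threshold is $4/3$ \cite[Chapter 2]{ACC23}.
To our knowledge, it has not been determined in any higher dimension.

We settle this problem. For \textit{every} smooth intersection of two quadrics
$X\subset \PP^{n+2}$ with $n\geq 2$, we show
$$
\delta(X)=\frac{n^2}{n^2-1}.
$$
For instance, every smooth quartic del Pezzo threefold has $\delta=9/8$.
We also obtain a closed formula for each $\delta_k(X)$.
All these thresholds are computed by one and the same weighted blow up,
and all of them are larger than $1$.
Hence anticanonically balanced metrics, which general theory provides for $k\gg 0$
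\cite{BBGZ13}, exist for every $k\geq 1$.
The precise statements are Corollaries \ref{main}, \ref{local} and \ref{balanced}.

The proof runs as follows. We expand a basis of sections in Taylor series at the
generic point of $X$. The total vanishing order of the basis along a divisor is then bounded by a norm of
a Wronskian. Elliptic coordinates diagonalize the second fundamental form of $X$, and the resulting
sign symmetry of the Wronskian reduces its estimate to that of Vandermonde determinants
(section \ref{sec.wr}).
These are compared with the log discrepancy by examining how the elliptic coordinates collide
(section \ref{sec.coll}).
Finally we exhibit a divisor for which nothing is lost (section \ref{sec.bl}).

Several ingredients are borrowed.
Estimating a determinant of sections through Taylor expansions is the idea of the determinant method
\cite{BP89}, \cite{HB02}. The norm which we put on differentials is the one studied in \cite{Tem16},
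and the use of symmetry in Proposition \ref{sym} is modelled on \cite{Kem78}.
Elliptic coordinates go back to Jacobi; see \cite{Kno80}, \cite{BEHLV24} for their role on
intersections of two quadrics.
The random choice in section \ref{sec.coll} is the systematic sampling of \cite{Mad49}.

The argument applies without change to Fano intersections of $c\geq 2$ diagonal quadrics whose
coefficients form a Vandermonde matrix, so we write it in that generality.
For $c=2$ these are all the smooth intersections. For $c\geq 3$ they are special ones, and we make no claim
about the others. In particular we do not address the conjecture on K-stability of all smooth Fano complete
intersections stated in \cite{CDG26}.

The ground field is $\C$. A \textit{divisorial valuation} means a positive multiple of $\ord_E$ for a prime divisor $E$
over $X$, and its center is regarded as a closed subvariety. Norms are written additively.

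\section{Preliminary}

\subsection{Basics of stability thresholds}

Our reference is \cite{BJ20}.
Let $X$ be a smooth projective variety and $H$ a very ample divisor. Put $R_m:=H^0(X,mH)$ and $h_m:=\dim R_m$.
For a divisorial valuation $v$, we write $A(v)$ for its log discrepancy and set
$$
S_m(v):=\frac{1}{mh_m}\max \sum_{k=1}^{h_m}v(s_k),\qquad S(v):=\lim_{m\to\infty}S_m(v),
$$
where the maximum is taken over all bases $s_1,\dots,s_{h_m}$ of $R_m$.

\begin{Def}[{\cite{FO18}, \cite{BJ20}}]
With $v$ running over the divisorial valuations,
$$
\delta_m(X,H):=\inf_v\frac{A(v)}{S_m(v)},\qquad \delta(X,H):=\inf_v\frac{A(v)}{S(v)}.
$$
For a closed point $p\in X$, the \textit{local threshold} $\delta_p(X,H)$ is the infimum of $A(v)/S(v)$ over those $v$
whose center contains $p$.
\end{Def}

\noindent
If $-K_X=rH$ with $r>0$, the anticanonical thresholds are
$\delta(X)=\delta(X,H)/r$ and $\delta_k(X)=\delta_{kr}(X,H)/r$.

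\subsection{Norms}\label{norms}

Let $K\supset \C$ be a field with a real valuation $v$ which is trivial on $\C$, and let $\Omega$ be a
$K$-vector space of dimension $n$. By a \textit{norm} on $\Omega$ we mean a function of the form
$$
\chi\Bigl(\sum c_ie_i\Bigr)=\min_i\,(v(c_i)+\chi_i),
$$
where $(e_i)$ is a basis and $\chi_i\in\mathbb{R}$. We say that $(e_i)$ \textit{splits} $\chi$, with weights $\chi_i$.
A norm induces norms on the spaces built from $\Omega$ by direct sums, symmetric powers and exterior powers.
They are split by the monomials in the $e_i$, and the weight of a monomial is the sum of the weights of its factors.
They do not depend on the splitting basis, and we denote them again by $\chi$.

Any two norms $\chi,\chi'$ have a common splitting basis (cf.\ \cite[section 1]{BE21}).
Indeed, write $e_i=\sum g_{ij}e'_j$ for the two splitting bases, and suppose that $v(g_{ij})+\chi'_j-\chi_i$ is smallest at
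$(i,j)=(1,1)$. Replace $e_i$ by $e_i-(g_{i1}/g_{11})e_1$ for $i\geq 2$, and $e'_1$ by $e_1/g_{11}$.
The new bases still split the two norms, and we conclude by induction on $n$.

\begin{Prop}\label{sym}
Let $u_1,\dots,u_n$ be a basis of $\Omega$, and let $\sigma_l\in GL(\Omega)$ change the sign of $u_l$ and fix the other $u_k$.
Let $w$ be an element of one of the above tensor spaces such that $\sigma_lw=\pm w$ for all $l$.
Then, for any norm $\chi$, there is a norm $\chi'$ split by $u_1,\dots,u_n$ with
$$
\chi'(w)\geq \chi(w),\qquad \chi'(u_1\wedge\dots\wedge u_n)=\chi(u_1\wedge\dots\wedge u_n).
$$
\end{Prop}

\begin{proof}
Define the midpoint of two norms $\psi,\psi'$ by averaging their weights in a common splitting basis.
It is the smallest norm which is everywhere at least $(\psi+\psi')/2$, so it depends only on the unordered pair $\{\psi,\psi'\}$.
A minimum of affine functions of the weights is concave. Hence the value of the midpoint on any tensor is at least the average of the
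values of $\psi$ and $\psi'$, with equality on $\bigwedge^n\Omega$.

Replace $\chi$ by the midpoint of $\chi$ and $\chi\circ\sigma_1$. The new norm is $\sigma_1$-invariant, its value on $w$ has not decreased,
and it is unchanged on $\bigwedge^n\Omega$. Repeat this with $\sigma_2,\dots,\sigma_n$.
As the $\sigma_l$ commute, invariance gained at one step is kept at the later steps.
We end with a norm $\chi'$ which is invariant under every $\sigma_l$.
Since $v(2)=0$, the projections $(1-\sigma_l)/2$ do not decrease $\chi'$. Thus $u_1,\dots,u_n$ split $\chi'$.
\end{proof}

We will start from the following norm.

\begin{Prop}[{cf.\ \cite{Tem16}}]\label{log}
Let $v$ be a divisorial valuation over a smooth $n$-fold $X$. Extend it to a finite extension $K$ of $\C(X)$,
and put $\Omega:=\Omega_{K/\C}$. There is a transcendence basis $t_1,\dots,t_n$ of $K$ such that the norm $\chi$
split by $\xi_i:=dt_i/t_i$ with weights $0$ has the following properties.

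{\rm (i)} $\chi(dg)\geq v(g)$ for every $g\in K$.

{\rm (ii)} If $z_1,\dots,z_n$ are local coordinates of $X$ at a point of the center of $v$, then
$\chi(dz_1\wedge\dots\wedge dz_n)=A(v)$.
\end{Prop}

\begin{proof}
We may assume $v=\ord_E$ on $\C(X)$, with $E$ on a smooth model.
Take local coordinates $t_1,\dots,t_n$ at a general point of $E$ such that $E=(t_1=0)$ and $t_2,\dots,t_n$ are units.
Then (ii) is the definition of $A(v)$.

Let $\mathcal{O}$ be the valuation ring of $K$ and $\pi$ a uniformizer.
The ring $\mathcal{O}$ is the local ring of a prime divisor on a smooth model of $K$, and
$d\pi,dt_2,\dots,dt_n$ is a basis of $\Omega_{\mathcal{O}/\C}$.
Writing $g\in K^*$ as a unit times a power of $\pi$, we see that $dg/g$ lies in the
$\mathcal{O}$-span of $d\pi/\pi,\xi_2,\dots,\xi_n$.
For $g=t_1$, the coefficient of $d\pi/\pi$ is congruent to the ramification index modulo $\pi$, hence is a unit.
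So this span is also the span of $\xi_1,\dots,\xi_n$, which gives (i).
\end{proof}

\subsection{Elliptic coordinates}\label{ell}

For the rest of the paper, fix integers $2\leq c\leq n$, and put
$$
N:=n+c+1,\qquad r:=n+1-c,\qquad \kappa:=\frac{2c}{n}+\frac{c(c-1)}{n^2}.
$$
Let $a_1,\dots,a_N\in\C$ be distinct and $f(T):=\prod(T-a_i)$. For a polynomial $g$, set
$$
q_g:=\sum_{i=1}^N\frac{g(a_i)}{f'(a_i)}\,x_i^2 .
$$
Our variety is
$$
X:=(q_g=0 \text{ for all $g$ with }\deg g<c)\subset\PP^{N-1},
$$
and $H$ is its hyperplane class. After rescaling the coordinates, the equations read $\sum_i a_i^jx_i^2=0$ for $0\leq j<c$.
For $c=2$, every smooth intersection of two quadrics has this form \cite[Proposition 2.1]{Rei72}.

By Lagrange interpolation, for a polynomial $G$ of degree less than $N$ we have
\begin{equation}\label{lagr}
\sum_{i=1}^N \frac{G(a_i)}{f'(a_i)}=\text{the coefficient of }T^{N-1}\text{ in }G.
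\end{equation}
Counting dimensions, we see that $p=(x_1:\dots:x_N)$ lies on $X$ if and only if
\begin{equation}\label{param}
x_i^2=P_p(a_i)\qquad (1\leq i\leq N)
\end{equation}
for a polynomial $P_p$ of degree at most $n$. The map $p\mapsto [P_p]$ is a finite surjection $X\to\PP^n$.
At least $c+1$ of the $x_i$ are non-zero, so the Jacobian matrix of the equations has rank $c$.
Thus $X$ is a smooth complete intersection of dimension $n$ with $-K_X=rH$.

We regard $P_p$ as a binary form of degree $n$. Its $n$ roots in $\PP^1$ are the \textit{elliptic coordinates} of $p$.
In view of (\ref{param}), a change of coordinate on $\PP^1$ only rescales the $x_i$.
So we are free to choose which point of $\PP^1$ is $\infty$.

\begin{Def}
A point $p\in X$ is \textit{special} if all its elliptic coordinates are equal to one and the same $a_i$.
\end{Def}

\noindent
There are $2^{N-2}N$ special points. Lastly, we have
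$$
R(t):=\sum_m h_mt^m=\frac{(1-t^2)^c}{(1-t)^N}=\frac{(1+t)^c}{(1-t)^{n+1}},
$$
and we will use the numbers
$$
\alpha_m:=h_{m-1}+h_{m-2}+h_{m-3}+\cdots,\qquad \beta_m:=h_{m-1}+h_{m-3}+h_{m-5}+\cdots,
$$
where $h_j=0$ for $j<0$. The coefficients of $t^m$ in
\begin{equation}\label{gen}
\frac{tR(t)}{1-t},\qquad \frac{tR(t)}{1-t^2},\qquad \frac{t^2R(t)}{1-t^2},\qquad \frac{tR(t)}{1+t}
\end{equation}
are $\alpha_m$, $\beta_m$, $\alpha_m-\beta_m$ and $2\beta_m-\alpha_m$ respectively. Differentiating $R(t)$ gives
\begin{equation}\label{mh}
mh_m=r\alpha_m+2c\beta_m .
\end{equation}
As $h_m$ is a polynomial in $m$ for $m\gg0$, we have $\beta_m/\alpha_m\to 1/2$.

\section{A framework to estimate vanishing orders of bases}\label{sec.wr}

Here we bound $S_m(v)$ in terms of Vandermonde determinants of the elliptic coordinates.
The following notation is kept through this section and the next.

\begin{itemize}
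\item $v$ is a divisorial valuation and $p$ is a closed point of its center.
The point $\infty\in\PP^1$ is neither one of the $a_i$ nor a root of $P_p$.

\item The coordinates are numbered so that $x_N(p)\neq 0$ and, for $z_i:=x_i/x_N$,
the functions $z_1,\dots,z_n$ are local coordinates at $p$. We put $z:=(z_1,\dots,z_N)$.

\item $P\in\mathcal{O}_{X,p}[T]$ is the polynomial of degree $n$ with $P(a_i)=z_i^2$. Its leading coefficient is a unit.
Its roots $\mu_1,\dots,\mu_n$ are distinct and different from the $a_i$, because $X\to\PP^n$ is surjective.

\item $K$ is a finite extension of $\C(X)$ containing the $\mu_l$ and the square roots below. We extend $v$ to $K$, so that $v(\mu_l)\geq0$.
The norm $\chi$ on $\Omega=\Omega_{K/\C}$ is that of Proposition \ref{log}, and
$$
u_l:=\sqrt{\frac{-P'(\mu_l)}{4f(\mu_l)}}\;d\mu_l\in\Omega .
$$

\item For $I\subset\{1,\dots,n\}$, we put $V_I:=\sum_{l,k\in I,\ l<k}v(\mu_l-\mu_k)$.
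\end{itemize}

The forms $u_l$ diagonalize the second fundamental form of $X$.

\begin{Prop}\label{II}
{\rm (i)} For $g\in K[T]$ of degree less than $c$, we have $q_g(dz)=\sum_l g(\mu_l)u_l^2$ in $\Sym^2\Omega$.

{\rm (ii)} If we write $u_l=\sum_{k\leq n}M_{lk}dz_k$, then $v(\det M)=0$.
In particular, $u_1,\dots,u_n$ is a basis of $\Omega$ and $\chi(u_1\wedge\dots\wedge u_n)=A(v)$.
\end{Prop}

\begin{proof}
Let $dP$ be obtained by differentiating the coefficients of $P$.
Then $(dP)(a_i)=2z_idz_i$ and $(dP)(\mu_l)=-P'(\mu_l)d\mu_l$.
The rational function $g\,(dP)^2/(4Pf)$ of $T$ has degree at most $(c-1)+2n-n-N=-2$, so its residues add up to zero.
The residue at $a_i$ is $g(a_i)(dz_i)^2/f'(a_i)$, and that at $\mu_l$ is $-g(\mu_l)u_l^2$. This proves (i).

By (i), the matrix of $q_1(dz)$ is ${}^tMM$. So for (ii) it is enough to show that $q_1(dz)$ is non-degenerate at $p$.
Let $x\in\C^N$ represent $p$, and let $E$ be spanned by the $c$ independent vectors $(a_i^jx_i)_i$ for $0\leq j<c$.
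The tangent space at $x$ of the cone over $X$ is the orthogonal complement $E^\perp$ for the non-degenerate form $q_1$.
By (\ref{lagr}), the $(j,k)$ entry of the Gram matrix of $E$ vanishes for $j+k<c$, and is the leading coefficient of $P_p$ for $j+k=c$.
Hence the row $j=0$ is zero, while the block $1\leq j,k\leq c-1$ is invertible.
Therefore $E\cap E^\perp=\C x$, and $q_1$ is non-degenerate on $E^\perp/\C x\cong T_pX$.
\end{proof}

Our basic estimate is the following.

\begin{Thm}\label{wronskian}
For each $m\geq1$, there are real numbers $\lambda_1,\dots,\lambda_n$ with $\sum\lambda_l=A(v)$ such that
$$
mh_mS_m(v)\leq \alpha_mA(v)+\beta_m\Bigl(V_I+2\sum_{l\in I}\lambda_l\Bigr)
$$
holds for every subset $I\subset\{1,\dots,n\}$ with $c$ elements.
\end{Thm}

To prepare for the proof, we attach to each such $I$ a basis of $R_m\otimes K$.
For $l\in I$, let $g_l\in K[T]$ be the polynomial of degree less than $c$ which is $1$ at $\mu_l$ and $0$ at the other $\mu_k$, $k\in I$. Put
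$$
Q_l:=q_{g_l},\qquad \theta_l(u):=Q_l(dz)=u_l^2+\sum_{k\notin I}g_l(\mu_k)u_k^2 .
$$
The $Q_l$ form a basis of the quadrics containing $X_K$. Its determinant with respect to a basis defined over $\C$ has valuation $-V_I$.
Using the same letter for a quadric and its bilinear form, define linear forms over $K$ by
$$
U_k:=\sum_{j\leq n}M_{kj}(x_j-z_jx_N)\quad(1\leq k\leq n),\qquad Y_l:=Q_l(z,x)\quad (l\in I).
$$
They satisfy
\begin{equation}\label{jets}
U_k(z)=0,\quad U_k(dz)=u_k,\qquad Y_l(z)=0,\quad Y_l(dz)=0 .
\end{equation}
Since $X$ is smooth at $p$, the $N$ forms $x_N$, $x_j-z_jx_N$ $(j\leq n)$ and $q_{T^j}(z,x)$ $(0\leq j<c)$ have a determinant which is
a unit of $\mathcal{O}_{X,p}$. By Proposition \ref{II} (ii), the forms $x_N,U_k,Y_l$ are therefore a basis of linear forms whose determinant has
valuation $-V_I$. By (\ref{jets}), in these coordinates
\begin{equation}\label{eqs}
Q_l=2x_NY_l+\theta_l(U)+(\text{a combination of monomials $U_kY_j$ and $Y_kY_j$}).
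\end{equation}
Let $B_m$ be the set of monomials of degree $m$ in $x_N,U_k,Y_l$ in which each $U_l$ with $l\in I$ has exponent at most $1$.
The remaining $n+1$ variables have arbitrary exponents, so $B_m$ has $h_m$ elements.

\begin{Prop}\label{det}
$B_m$ is a basis of $R_m\otimes K$. Its determinant $\Delta_I$ with respect to a basis of $R_m$ satisfies $v(\Delta_I)=-\beta_mV_I$.
\end{Prop}

\begin{proof}
By (\ref{eqs}), $Q_l$ is $U_l^2$ plus terms of lower degree in the variables $(U_k)_{k\in I}$.
Hence the polynomials
\begin{equation}\label{bQ}
b\prod_{l\in I}Q_l^{e_l},\qquad b\in B_{m-2j},\quad \sum e_l=j,\quad j\geq0,
\end{equation}
are obtained from the monomials of degree $m$ in $x_N,U_k,Y_l$ by a unitriangular matrix.
In particular $B_m$ spans $R_m\otimes K$, so it is a basis. Write $\rho_m$ for the valuation of its determinant.

We compute in two ways the valuation of the determinant of (\ref{bQ}) with respect to a basis defined over $\C$.
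Recall that $\det\Sym^jG=(\det G)^{(j/d)\dim\Sym^jK^d}$ for $G\in GL_d(K)$.
By unitriangularity, the valuation is $-V_I\frac{m}{N}\dim\Sym^m\C^N$.
On the other hand, filter the polynomials of degree $m$ by the powers of the ideal of $X$.
As $X$ is a complete intersection, the graded pieces are $R_{m-2j}\otimes\Sym^j\C^c$. So the same valuation equals
$$
\sum_{j\geq 0}\Bigl(\rho_{m-2j}-\frac{j}{c}\,h_{m-2j}V_I\Bigr)\dim\Sym^j\C^c .
$$
In terms of generating functions,
$$
\frac{\sum\rho_mt^m}{(1-t^2)^c}-V_I\frac{t^2R(t)}{(1-t^2)^{c+1}}=-V_I\frac{t}{(1-t)^{N+1}} .
$$
This gives $\sum\rho_mt^m=-V_I\,tR(t)/(1-t^2)$, as asserted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wronskian}]
Let $D_i=t_i\,\partial/\partial t_i$ be the derivations of $K$ dual to the $\xi_i$ of Proposition \ref{log}.
They commute, and $v(D_ig)\geq v(g)$ for all $g\in K$. The Taylor expansion
$$
\tau(g):=\sum_{\mathbf{i}\in\mathbb{Z}_{\geq0}^n}\frac{D^{\mathbf{i}}g}{\mathbf{i}!}\,\xi^{\mathbf{i}}=g+dg+\cdots
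$$
is a ring homomorphism $K\to K[[\xi_1,\dots,\xi_n]]=\prod_j\Sym^j\Omega$.
Let $J$ be the $K$-algebra homomorphism from $\bigoplus_m R_m\otimes K$ to this ring with $J(x_i)=\tau(z_i)$.
For $s\in R_m$, all the coefficients of $J(s)=\tau(s/x_N^m)$ have valuation at least $v(s)$.

Take a basis $s_1,\dots,s_{h_m}$ of $R_m$ which computes $S_m(v)$. Discard the terms of degree greater than $2m$, and form
$$
J(s_1)\wedge\dots\wedge J(s_{h_m})\in\bigwedge\nolimits^{h_m}\Bigl(\bigoplus_{j\leq 2m}\Sym^j\Omega\Bigr).
$$
This space is graded by the total degree in $\xi$. The element is non-zero, as we shall see in a moment, and we let
the \textit{Wronskian} $w$ be its non-zero component of the lowest degree. Note that $w$ does not involve any choice of $I$, and that
\begin{equation}\label{lower}
\chi(w)\geq\sum_k v(s_k)=mh_mS_m(v).
\end{equation}

Now fix $I$. By (\ref{jets}) and (\ref{eqs}), we have $J(x_N)=1$, and the lowest order terms of $J(U_k)$ and $J(Y_l)$ are
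$u_k$ and $-\frac12\theta_l(u)$.
So for $b=x_N^{e}\prod U_k^{i_k}\prod Y_l^{j_l}\in B_m$, the lowest order term of $J(b)$ is a non-zero rational multiple of
$$
\ini(b):=\prod_k u_k^{i_k}\prod_{l\in I}\theta_l(u)^{j_l},
$$
which has degree at most $2m$. This polynomial is the monomial
$$
u(b):=\prod_k u_k^{i_k}\prod_{l\in I}u_l^{2j_l}
$$
plus terms of lower degree in $(u_l)_{l\in I}$.
The monomials $u(b)$ for $b\in B_m$ are distinct, because $i_l\leq1$ for $l\in I$.
Hence $\bigwedge_b u(b)$ appears in $\bigwedge_b\ini(b)$ with coefficient $1$.
In particular the latter is non-zero, so up to a constant it is the lowest component of
$\bigwedge_bJ(b)=\Delta_I\bigwedge_kJ(s_k)$. We obtain
\begin{equation}\label{w}
w\in\C^*\cdot\Delta_I^{-1}\bigwedge_{b\in B_m}\ini(b).
\end{equation}

Each $\ini(b)$ is preserved up to sign by the sign changes of the $u_k$, and so is $w$.
Apply Proposition \ref{sym} to $\chi$ and $w$, and let $\lambda_l:=\chi'(u_l)$.
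These numbers do not depend on $I$, and their sum is $A(v)$ by Proposition \ref{II} (ii).
Looking at the coefficient of $\bigwedge_bu(b)$ in (\ref{w}), and using Proposition \ref{det}, we get
\begin{equation}\label{upper}
\chi(w)\leq\chi'(w)\leq\beta_mV_I+\sum_{b\in B_m}\chi'(u(b)).
\end{equation}
By (\ref{gen}), the exponents in $B_m$ of each unrestricted variable add up to $\alpha_m$,
and those of each $U_l$ with $l\in I$ add up to $2\beta_m-\alpha_m$. Therefore
\begin{equation}\label{expo}
\prod_{b\in B_m}u(b)=\prod_{k=1}^nu_k^{\alpha_m}\prod_{l\in I}u_l^{2\beta_m}.
\end{equation}
The theorem follows from (\ref{lower}), (\ref{upper}) and (\ref{expo}).
\end{proof}

\begin{Rem}
The sign changes used here act on the cotangent space at the generic point. We do not need them to come from automorphisms of $X$,
nor to preserve $v$. This is why the estimate holds for all divisors over $X$.
\end{Rem}

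\section{Stability thresholds and collision of roots}\label{sec.coll}

We next choose the set $I$ in Theorem \ref{wronskian}.
Let $\varphi$ be the piecewise linear function on $[0,c]$ which agrees with $t(t-1)/2$ at the integers, that is,
$$
\varphi(t)=(j-1)\Bigl(t-\frac j2\Bigr)\qquad\text{for }j-1\leq t\leq j .
$$

\begin{Def}
For $p\in X$, let $e_p$ be the largest multiplicity of a root of $P_p$, and $e'_p$ the largest multiplicity of $P_p$ at one of the $a_i$.
Let $\gamma_p$ be the maximum of $0$ and the numbers
$$
\frac{2\varphi(c\nu/n)}{\nu^2+\nu-2}\quad(2\leq \nu\leq e_p),\qquad
\frac{2\varphi(c\nu/n)}{\nu^2}\quad(2\leq \nu\leq e'_p),
$$
where $\nu$ is an integer. We put $\kappa_p:=2c/n+\gamma_p$.
\end{Def}

\begin{Thm}\label{bound}
{\rm (i)} If the center of a divisorial valuation $v$ contains $p$, then for every $m\geq1$,
$$
mh_mS_m(v)\leq(\alpha_m+\kappa_p\beta_m)A(v).
$$

{\rm (ii)} We have $\kappa_p\leq\kappa$. The inequality is strict if $n\geq3$ and $p$ is not special.
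\end{Thm}

For $\rho>0$, the condition $v(\mu_l-\mu_k)>\rho$ is an equivalence relation on $\{1,\dots,n\}$.
We call its classes the \textit{clusters} of level $\rho$.
A cluster $C$ of level $\rho$ is \textit{branched} if there is an $i$ with $v(\mu_l-a_i)>\rho$ for one, and hence for all, $l\in C$.
For a cluster with $\nu$ elements, set
$$
a(C):=
\begin{cases}
\nu^2/2 & \text{if $C$ is branched},\\
(\nu^2+\nu-2)/2 & \text{otherwise}.
\end{cases}
$$
Below, $\sum_C$ denotes the sum over the clusters of level $\rho$.

\begin{Prop}\label{cost}
$A(v)\geq\int_0^\infty\sum_Ca(C)\,d\rho$.
\end{Prop}

\begin{proof}
By Proposition \ref{II} (ii) and the definition of the $u_l$,
$$
A(v)=\sum_{l<k}v(\mu_l-\mu_k)-\frac12\sum_lv(f(\mu_l))+\chi(d\mu_1\wedge\dots\wedge d\mu_n).
$$
For each $l$, at most one of the numbers $v(\mu_l-a_i)$ is non-zero. Hence
$$
\sum_{l<k}v(\mu_l-\mu_k)=\int_0^\infty\sum_C\binom{|C|}{2}d\rho,\qquad
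\sum_lv(f(\mu_l))=\int_0^\infty\sum_{C\text{ branched}}|C|\,d\rho .
$$

Let $L$ be the $\C$-span of $d\mu_1,\dots,d\mu_n$, which has dimension $n$.
Let $L_\rho\subset L$ be spanned by the $d\mu_l-d\mu_k$ with $l,k$ in a common cluster of level $\rho$,
together with the $d\mu_l=d(\mu_l-a_i)$ with $l$ in a branched cluster of level $\rho$.
By Proposition \ref{log} (i), we have $\chi\geq0$ on $L$ and $\chi>\rho$ on $L_\rho$.
Taking a basis of $L$ adapted to this decreasing filtration, we find
$$
\chi(d\mu_1\wedge\dots\wedge d\mu_n)\geq\int_0^\infty\dim L_\rho\,d\rho .
$$
A cluster with $\nu$ elements contributes $\nu$ to $\dim L_\rho$ if it is branched, and $\nu-1$ otherwise.
Its total contribution is thus $\binom{\nu}{2}-\frac\nu2+\nu$ in the first case and $\binom{\nu}{2}+\nu-1$ in the second.
In both cases this is $a(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Two clusters, of any levels, are either nested or disjoint.
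So we may number the roots in such a way that every cluster consists of consecutive integers.
Take $y$ uniformly at random in $(0,1]$, and let $I$ be the set of those $l$ for which the interval
$$
\Bigl(\frac{(l-1)c}{n},\ \frac{lc}{n}\Bigr]
$$
meets $y+\mathbb{Z}$. These $n$ intervals partition $(0,c]$ and have length at most $1$. So $I$ has exactly $c$ elements.
We write $\mathbb{E}$ for the expectation.

\begin{Claim}\label{cl}
$\mathbb{E}\bigl[\sum_{l\in I}\lambda_l\bigr]=\frac cnA(v)$, and $\mathbb{E}[V_I]\leq\gamma_pA(v)$.
\end{Claim}

\noindent
Each $l$ belongs to $I$ with probability $c/n$, which gives the equality.
For a cluster $C$, the number $|I\cap C|$ counts the points of $y+\mathbb{Z}$ in a half-open interval of length $t=c|C|/n$.
It is $\lfloor t\rfloor$ or $\lceil t\rceil$, and its mean is $t$. Since $\varphi$ is affine between these two integers,
$$
\mathbb{E}[V_I]=\int_0^\infty\sum_C\mathbb{E}\binom{|I\cap C|}{2}\,d\rho=\int_0^\infty\sum_C\varphi\Bigl(\frac{c|C|}{n}\Bigr)d\rho .
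$$
If there is a cluster with $\nu$ elements, then $P$ has a root of multiplicity at least $\nu$ at the generic point of the center of $v$.
This root is one of the $a_i$ if the cluster is branched. These are closed conditions, so they hold at $p$ as well.
Thus $\nu\leq e_p$, and $\nu\leq e'_p$ in the branched case.
Since also $\varphi(c/n)=0$, every cluster satisfies $\varphi(c|C|/n)\leq\gamma_p\,a(C)$.
Now Claim \ref{cl} follows from Proposition \ref{cost}, and averaging Theorem \ref{wronskian} over $I$ gives (i).

For (ii), let $j-1<t\leq j\leq c$. From $(t-j)^2\geq0$ we get
$$
2\varphi(t)\leq\frac{j-1}{j}\,t^2\leq\frac{c-1}{c}\,t^2,
$$
and both are equalities only for $t=c$. Hence $2\varphi(c\nu/n)\leq c(c-1)\nu^2/n^2$, with equality only for $\nu=n$.
Moreover $\nu^2+\nu-2\geq\nu^2$ for $\nu\geq2$, with equality only for $\nu=2$.
So $\gamma_p\leq c(c-1)/n^2$, and for $n\geq3$ equality requires $e'_p=n$, which means that $p$ is special.
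\end{proof}

\section{Stability thresholds and weighted blow ups}\label{sec.bl}

It remains to see that the bound of Theorem \ref{bound} is attained.

\begin{Thm}\label{sharp}
At each special point $p$ there are local coordinates such that the monomial valuation $v_0$ with weights
$(1,2,\dots,n-1,\frac n2)$ satisfies
$$
mh_mS_m(v_0)=(\alpha_m+\kappa\beta_m)A(v_0)\qquad\text{for every }m\geq1 .
$$
\end{Thm}

\noindent
As the weights are rational, $v_0$ is divisorial. It is given by a weighted blow up of $p$, and $A(v_0)=n^2/2$.

\begin{proof}
We may assume that the elliptic coordinates of $p$ are equal to $a_N$. This time we move $a_N$ to $\infty$.
Then (\ref{param}) says that $x_i^2=P(a_i)$ for $i<N$, and that $x_N^2$ is the coefficient of $T^n$ in $P$,
for a polynomial $P$ of degree at most $n$.
At $p$ this polynomial is constant. After changing signs of the coordinates, $p=(1:\dots:1:0)$.

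Introduce linear coordinates $y_0,\dots,y_{n+c-1}$ by
$$
x_i=y(a_i)\quad(i<N),\qquad y(T)=\sum_{k<n+c}y_kT^k .
$$
At $p$ we have $y_0=1$, and the other $y_k$ vanish.
The polynomial $P$ must be the remainder of $y(T)^2$ modulo $\prod_{i<N}(T-a_i)$, which has degree $n+c$.
So the ideal of $X$ is generated by quadrics $F_n,\dots,F_{n+c-1}$, where $F_j$ is the coefficient of $T^j$ in this remainder,
minus $x_N^2$ if $j=n$.
Give $y_k$ the weight $k$ and $x_N$ the weight $n/2$, and put
$$
\bar F_n:=\sum_{k+l=n}y_ky_l-x_N^2,\qquad \bar F_j:=\sum_{k+l=j}y_ky_l\quad(n<j<n+c).
$$
Then $\bar F_j$ has weight $j$, and $F_j-\bar F_j$ is a combination of monomials $y_ky_l$ with $k+l\geq n+c$.

On the chart $y_0=1$, the equation $F_j=0$ expresses $2y_j$ as a combination of monomials $y_ky_l$ with $k,l\geq1$ and $k+l\geq j$,
and of $x_N^2$ if $j=n$. So $y_1,\dots,y_{n-1},x_N$ are local coordinates at $p$, and we use them to define $v_0$.
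We claim that $v_0(y_j)\geq j$ for all $j$.
If not, take an index $j$ with $s:=v_0(y_j)<j$ for which $s$ is smallest. Then $s>0$, and $v_0(y_k)\geq\min(k,s)$ for all $k$.
Every term in the above expression of $2y_j$ then has valuation greater than $s$, which is absurd.
Consequently, $v_0$ of any monomial is at least its weight.

Next, $\bar F_n,\dots,\bar F_{n+c-1}$ is a regular sequence. As $-\bar F_n$ is monic in $x_N$, it suffices to show that the other $c-1$ equations
cut out a set of codimension at least $c-1$ in the space of the $y_k$.
Consider the stratum on which $y_k$ is the first non-zero coordinate.
If $2k\leq n$, the equations $\bar F_j=0$ successively determine the $c-1$ coordinates $y_{j-k}$.
If $n<2k<n+c$, then $\bar F_{2k}=y_k^2$ does not vanish.
If $2k\geq n+c$, the stratum itself has codimension $k\geq c$.

Choose monomials of degree $m$ which form a basis modulo the $\bar F_j$. There are $h_m$ of them.
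By descending induction on the weight they span $R_m$, so they form a basis of $R_m$.
The quotient by the $\bar F_j$, graded by degree and weight, has Hilbert series
$$
\frac{\prod_{n\leq j<n+c}(1-s^jt^2)}{(1-s^{n/2}t)\prod_{0\leq k<n+c}(1-s^kt)} .
$$
The weights of the equations add up to $W:=c(2n+c-1)/2=\kappa A(v_0)$, and those of the variables add up to $A(v_0)+W$.
Differentiating at $s=1$ and using (\ref{gen}), we find that our basis has total weight
$$
\alpha_m(A(v_0)+W)-(\alpha_m-\beta_m)W=(\alpha_m+\kappa\beta_m)A(v_0).
$$
This bounds $mh_mS_m(v_0)$ from below. The opposite inequality is Theorem \ref{bound}.
\end{proof}

Theorems \ref{bound} and \ref{sharp}, together with (\ref{mh}) and $\beta_m/\alpha_m\to1/2$, yield our main result.

\begin{Cor}\label{main}
{\rm (i)} For $X$ as in subsection \ref{ell} and every $m\geq1$,
$$
\delta_m(X,H)=\frac{r\alpha_m+2c\beta_m}{\alpha_m+\kappa\beta_m},\qquad
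\delta(X,H)=\frac{2n^2(n+1)}{2n^2+2cn+c(c-1)} .
$$
All of these thresholds are computed by $v_0$.

{\rm (ii)} Every smooth intersection of two quadrics of dimension $n\geq2$ has
$$
\delta(X)=\frac{n^2}{n^2-1}.
$$
\end{Cor}

\begin{Rem}
For $n=2$ we recover the value $4/3$ of \cite{ACC23}.
The moduli space of stable rank two bundles with fixed determinant of odd degree on a curve of genus two
is a smooth intersection of two quadrics in $\PP^5$ \cite{New68}. So its threshold is $9/8$, for every such curve.
\end{Rem}

We can also say where the threshold is attained, and compute the local threshold at a general point.

\begin{Cor}\label{local}
{\rm (i)} Let $n\geq3$. Then $\delta_p(X,H)=\delta(X,H)$ if and only if $p$ is special.

{\rm (ii)} If every root of $P_p$ has multiplicity at most $n/c$, then
$$
\delta_p(X,H)=\frac{n(n+1)}{n+c},
$$
and it is computed by the ordinary blow up of $p$.
\end{Cor}

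\begin{proof}
Theorem \ref{bound} (i) gives $\delta_p(X,H)\geq(n+1)/(1+\kappa_p/2)$.
So (i) follows from Theorem \ref{bound} (ii) and Theorem \ref{sharp}.

In case (ii) we have $\kappa_p=2c/n$, since $\varphi$ vanishes on $[0,1]$. This gives the lower bound.
By (\ref{jets}), an element $b\in B_m$ vanishes at the $K$-point $z$ to order at least $\deg u(b)$.
These degrees add up to $n\alpha_m+2c\beta_m$ by (\ref{expo}).
The point $z$ lies over the generic point of $X$, and the dimension of the space of sections vanishing to a given order
is upper semicontinuous in the point. Hence $mh_mS_m(\ord_p)\geq n\alpha_m+2c\beta_m$, and so $S(\ord_p)\geq(n+c)/(n+1)$.
As $A(\ord_p)=n$, this is the upper bound.
\end{proof}

\begin{Rem}
No special point is fixed by all the sign changes of the $x_i$.
So for $n\geq3$, no divisor invariant under ${\rm Aut}(X)$ computes $\delta(X)$.
\end{Rem}

Finally, a Hermitian metric on $-K_X$ defines a volume form on $X$, and hence an $L^2$ inner product on $H^0(X,-kK_X)$.
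The metric is \textit{anticanonically balanced at level $k$} if its $k$-th power is a constant multiple of the Fubini-Study metric
of this inner product \cite{Don09}.

\begin{Fact}[{\cite{RTZ21}}]\label{RTZ}
If $X$ is a Fano manifold with $-kK_X$ very ample and $\delta_k(X)>1$,
then $X$ has an anticanonically balanced metric at level $k$.
\end{Fact}

\begin{Cor}\label{balanced}
For $X$ as in subsection \ref{ell}, and in particular for every smooth intersection of two quadrics of dimension at least two,
$$
\delta_k(X)>\delta(X)>1\qquad\text{for all }k\geq1 .
$$
Consequently, $X$ has an anticanonically balanced metric at every level.
\end{Cor}

\begin{proof}
We have $2c-r\kappa=c(c-1)(n+c-1)/n^2>0$. So the function
$$
\psi(s):=\frac{r+2cs}{r(1+\kappa s)}
$$
is strictly increasing for $s\geq0$, and $\psi(0)=1$.
By Corollary \ref{main}, $\delta(X)=\psi(1/2)$ and $\delta_k(X)=\psi(\beta_{kr}/\alpha_{kr})$.
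By (\ref{gen}), $2\beta_m-\alpha_m$ is the coefficient of $t^m$ in $t(1+t)^{c-1}/(1-t)^{n+1}$, which is positive for $m\geq1$.
This proves the inequalities, and Fact \ref{RTZ} gives the metrics.
\end{proof}

\begin{thebibliography}{BEHLV24}

\bibitem[AZ22]{AZ22}
H.~Abban, Z.~Zhuang,
K-stability of Fano varieties via admissible flags,
Forum Math.\ Pi vol.\ \textbf{10}, e15 (2022).

\bibitem[AZ23]{AZ23}
H.~Abban, Z.~Zhuang,
Seshadri constants and K-stability of Fano manifolds,
Duke Math.\ J.\ vol.\ \textbf{172} (2023).

\bibitem[ACC+23]{ACC23}
C.~Araujo, A.-M.~Castravet, I.~Cheltsov, K.~Fujita, A.-S.~Kaloghiros, J.~Martinez-Garcia, C.~Shramov, H.~S\"u\ss, N.~Viswanathan,
The Calabi problem for Fano threefolds,
London Math.\ Soc.\ Lecture Note Series vol.\ \textbf{485} (2023).

\bibitem[AGP06]{AGP06}
C.~Arezzo, A.~Ghigi, G.~P.~Pirola,
Symmetries, quotients and K\"ahler-Einstein metrics,
J.\ Reine Angew.\ Math.\ vol.\ \textbf{591}, 177--200 (2006).

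\bibitem[BEHLV24]{BEHLV24}
A.~Beauville, A.~Etesse, A.~H\"oring, J.~Liu, C.~Voisin,
Symmetric tensors on the intersection of two quadrics and Lagrangian fibration,
Moduli vol.\ \textbf{1} (2024).

\bibitem[BBGZ13]{BBGZ13}
R.~J.~Berman, S.~Boucksom, V.~Guedj, A.~Zeriahi,
A variational approach to complex Monge-Amp\`ere equations,
Publ.\ Math.\ IH\'ES vol.\ \textbf{117}, 179--245 (2013).

\bibitem[BJ20]{BJ20}
H.~Blum, M.~Jonsson,
Thresholds, valuations, and K-stability,
Adv.\ Math.\ vol.\ \textbf{365} (2020).

\bibitem[BP89]{BP89}
E.~Bombieri, J.~Pila,
The number of integral points on arcs and ovals,
Duke Math.\ J.\ vol.\ \textbf{59}, 337--357 (1989).

\bibitem[BE21]{BE21}
S.~Boucksom, D.~Eriksson,
Spaces of norms, determinant of cohomology and Fekete points in non-Archimedean geometry,
Adv.\ Math.\ vol.\ \textbf{378} (2021).

\bibitem[CDG26]{CDG26}
L.~Campo, K.~DeVleming, T.~Duarte Guerreiro,
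K-stability of complete intersections,
arXiv:2608.09293.

\bibitem[Don09]{Don09}
S.~K.~Donaldson,
Some numerical results in complex differential geometry,
Pure Appl.\ Math.\ Q.\ vol.\ \textbf{5}, 571--618 (2009).

\bibitem[FO18]{FO18}
K.~Fujita, Y.~Odaka,
On the K-stability of Fano varieties and anticanonical divisors,
Tohoku Math.\ J.\ vol.\ \textbf{70}, 511--521 (2018).

\bibitem[HB02]{HB02}
D.~R.~Heath-Brown,
The density of rational points on curves and surfaces,
Ann.\ of Math.\ vol.\ \textbf{155} (2002).

\bibitem[Kem78]{Kem78}
G.~Kempf,
Instability in invariant theory,
Ann.\ of Math.\ vol.\ \textbf{108}, 299--316 (1978).

\bibitem[Kn\"o80]{Kno80}
H.~Kn\"orrer,
Geodesics on the ellipsoid,
Invent.\ Math.\ vol.\ \textbf{59}, 119--143 (1980).

\bibitem[LX26]{LX26}
K.~Liu, H.~Xu,
K\"ahler-Einstein metrics on quartic hypersurfaces,
arXiv:2611.38927.

\bibitem[LXZ22]{LXZ22}
Y.~Liu, C.~Xu, Z.~Zhuang,
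Finite generation for valuations computing stability thresholds and applications to K-stability,
Ann.\ of Math.\ vol.\ \textbf{196}, 507--566 (2022).

\bibitem[Mad49]{Mad49}
W.~G.~Madow,
On the theory of systematic sampling, II,
Ann.\ Math.\ Statist.\ vol.\ \textbf{20}, 333--354 (1949).

\bibitem[New68]{New68}
P.~E.~Newstead,
Stable bundles of rank 2 and odd degree over a curve of genus 2,
Topology vol.\ \textbf{7}, 205--215 (1968).

\bibitem[Rei72]{Rei72}
M.~Reid,
The complete intersection of two or more quadrics,
Ph.D.\ thesis, Cambridge (1972).

\bibitem[RTZ21]{RTZ21}
Y.~A.~Rubinstein, G.~Tian, K.~Zhang,
Basis divisors and balanced metrics,
J.\ Reine Angew.\ Math.\ vol.\ \textbf{778}, 171--218 (2021).

\bibitem[SS17]{SS17}
C.~Spotti, S.~Sun,
Explicit Gromov-Hausdorff compactifications of moduli spaces of K\"ahler-Einstein Fano manifolds,
Pure Appl.\ Math.\ Q.\ vol.\ \textbf{13}, 477--515 (2017).

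\bibitem[Tem16]{Tem16}
M.~Temkin,
Metrization of differential pluriforms on Berkovich analytic spaces,
in Nonarchimedean and tropical geometry, Simons Symposia, Springer (2016).

\bibitem[XZ26]{XZ26}
C.~Xu, Z.~Zhuang,
Open problems in K-stability of Fano varieties,
arXiv:2601.15576.

\bibitem[Zha24]{Zha24}
K.~Zhang,
A quantization proof of the uniform Yau-Tian-Donaldson conjecture,
J.\ Eur.\ Math.\ Soc.\ vol.\ \textbf{26} (2024).

\end{thebibliography}
\end{document}
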